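\documentclass[11pt, oneside]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\widetilde{\partial}_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Compound Burgers--KdV Soliton Stability: Bores, Balance and the Critical Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Burgers--swept KdV system couples a current $u$ to a wave field $v$. Its compound solitons lie on the invariant manifold $m:=u-\frac12v^2=0$, where the dynamics is that of the Gardner equation. We determine their nonlinear stability, at every speed, under perturbations which carry excess current momentum $m\ge0$ and decay exponentially ahead of the wave. Such perturbations can steepen into bores, so we first construct global entropy solutions. A compound soliton of speed $c<32$ is orbitally and asymptotically stable among these solutions, and the balance $m=0$ is restored around it at an exponential rate. A compound soliton of speed $c\ge32$ is nonlinearly unstable: an arbitrarily small imbalance makes the wave give up a fixed amount of momentum. The critical speed is the one at which the current at the crest moves as fast as the wave.

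\begin{description}
\item[Key Words:] Burgers equation, Gardner equation, compound soliton, entropy solution, asymptotic stability
\end{description}
\end{abstract}

\tableofcontents

\section{Introduction}

Waves riding on a current exchange momentum with it. A basic question in Wave Current Interaction (WCI) is whether a coherent wave survives this exchange, particularly when the current steepens into a bore.

A one-dimensional model for this question is the Burgers--swept Korteweg--de Vries (KdV) system of \citet{Dombret2024},
\begin{equation}\label{eq:uv}
\begin{aligned}
\textbf{Burgers:}\qquad &u_t+3uu_x=-v\,\p_x(3v^2+\gamma v_{xx})\,,\\
\textbf{KdV:}\qquad &v_t+6vv_x+\gamma v_{xxx}=-\p_x(uv)\,.
\end{aligned}
\end{equation}
Dividing $x$ and $t$ by $\sqrt\gamma$ removes the coefficient $\gamma>0$ without changing any speed, so we set $\gamma=1$.

\citet{HHSW2025} observed that $m=u-\frac12v^2$ obeys $m_t+um_x+2mu_x=0$, and that $v$ solves the Gardner equation when $m=0$. Their main theorem uses this reduction to produce a compound soliton of each speed $c>0$. Their simulations, performed with a small viscosity, indicate that $m$ tends to zero around the emerging solitons.

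The stability asserted in that theorem is inherited from the Gardner equation, so it concerns perturbations with $m=0$. The same restriction applies to the stability theory of scalar KdV-type equations, such as the results of \citet{Alejo2012} and \citet{MM2008}. Behaviour off the Gardner manifold is described as an open question by \citet{Wang2026}, who uses it as a numerical test problem.\footnote{The $u$-equation printed there lacks the factor $v$ in \eqref{eq:uv}, so we make no comparison with those computations.} We know of no earlier existence or stability theorem for the initial value problem with $m\neq0$.

Here we answer the question for $m\ge0$, which is the sign carried by a bore advancing into still water. The answer depends on the speed:
\begin{center}
\emph{the compound soliton of speed $c$ is stable if and only if $c<32$.}
\end{center}

Two difficulties arise. First, $m$ can form shocks however small it is, so a statement for all time must treat weak solutions. Second, the Hamiltonian $\int(\frac12u^2+v^3-\frac12v_x^2)\,dx$ is indefinite and is not conserved at shocks. We replace it by a weighted functional which decreases along solutions near the soliton. This functional is positive definite for $c<32$ and takes negative values for $c\ge32$, so it serves as a Lyapunov function in one case and a Chetaev function in the other.

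Several of the tools are classical. The exponential weights and the modulation scheme come from \citet{Kato1983} and \citet{PW1994}. Controlling the unweighted perturbation by momentum alone follows \citet{MT2014}. The current is estimated with an interaction functional of the type used by \citet{Bony1987}; see \citet{SS2019} for space-time estimates of this kind for the Burgers equation. Weak solutions are built by compensated compactness \citep{Tartar1979,Murat1981}, as was done for Schr\"odinger equations coupled to conservation laws by \citet{DFF2010}.

\smallskip
\noindent\textbf{Content of the paper.} The results are stated in Section \ref{sec:2}, and proved in Sections \ref{sec:3} and \ref{sec:4} and the appendices. For $m\ge0$, we:
\begin{enumerate}
\item Construct global entropy solutions of \eqref{eq:uv} for data of any size (Theorem \ref{thm:exist}).
\item Prove orbital and exponential asymptotic stability of the compound solitons with $c<32$, including the return to the balance $m=0$ (Theorem \ref{thm:stable}).
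\item Prove nonlinear instability for all $c\ge32$, including the critical speed itself (Theorem \ref{thm:unstable}).
\end{enumerate}

\section{Properties of the Burgers--swept KdV System}\label{sec:2}

\subsection{Bores and Entropy Solutions}

Put
\[
a=\tfrac12v^2,\qquad F(v)=v^3+\tfrac18v^4,\qquad f=F',\qquad \Phi=\tfrac32m^2+am,\qquad \Psi=m^3+\tfrac12am^2 .
\]
In the variables $(m,v)$, system \eqref{eq:uv} reads
\begin{equation}\label{eq:mv}
m_t+\Phi_x+a_xm=0\,,\qquad v_t+\big(v_{xx}+f(v)+mv\big)_x=0\,.
\end{equation}
Adding $v$ times the second equation to the first gives the conservation law
\[
u_t+\big(\tfrac32u^2+2v^3+vv_{xx}-\tfrac12v_x^2\big)_x=0
\]
for the momentum $P=\int u\,dx=\int(m+\frac12v^2)\,dx$. A jump in $m$ between $m_-$ and $m_+$ moves at speed $\frac32(m_-+m_+)+a$. For a bore of height $u_0$ entering still water this is the speed $\frac32u_0$ of \citet{HHSW2025}. Admissible jumps are selected by the entropy inequality
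\begin{equation}\label{eq:entropy}
(\tfrac12m^2)_t+\Psi_x+\tfrac32a_xm^2\le0\,,
\end{equation}
which is an identity for smooth solutions.

Fix $\alpha>0$ and let $\omega(x)=e^{2\alpha x}$. For $k\in\mathbb Z$, let $H^k_\alpha$ have the norm $\|e^{\alpha x}g\|_{H^k}$. We write $L^2_\alpha=H^0_\alpha$, with norm $\|g\|_\alpha$, and use $\langle\cdot,\cdot\rangle$ for the unweighted pairing. The phase space is
\[
X_\alpha=\Big\{(m,v):\ m\ge0,\quad m\in L^1,\quad \int(m+m^2)\,\omega<\infty,\quad v\in L^2\cap H^1_\alpha\Big\}.
\]

\begin{definition}\label{def}
An entropy solution is a map $(m,v):[0,\infty)\to X_\alpha$, continuous in time as a distribution, such that:
\begin{enumerate}
\item on bounded time intervals, $\|v\|_{H^1_\alpha}^2+\int(m+m^2)\omega$ is bounded and $\|v\|_{H^2_\alpha}^2+\int m^4\omega$ is integrable;
\item \eqref{eq:mv} and \eqref{eq:entropy} hold in distributions on $\R\times[0,\infty)$, with their initial values;
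\item $P(t)\le P(0)$ for all $t$.
\end{enumerate}
\end{definition}

\begin{theorem}[Global solutions]\label{thm:exist}
Every $(m_0,v_0)\in X_\alpha$ is the initial value of an entropy solution.
\end{theorem}

The proof is in Appendix \ref{app:exist}. Uniqueness is not needed, since the next two theorems apply to every entropy solution.

\subsection{Compound Solitons and the Critical Speed}

Up to translation, the compound soliton of \citet{HHSW2025} is $v=Q_c(x-ct)$, $u=U_c(x-ct)$, where
\begin{equation}\label{eq:Q}
Q_c(\xi)=\frac{c}{1+\sqrt{1+c/4}\,\cosh(\sqrt c\,\xi)}\,,\qquad U_c=\tfrac12Q_c^2\,.
\end{equation}
The profile satisfies
\begin{equation}\label{eq:Qode}
Q''=cQ-f(Q)\,,\qquad Q'^2=cQ^2-2Q^3-\tfrac14Q^4\,,\qquad (Q'/Q)'=-Q-\tfrac14Q^2\,.
\end{equation}
The second relation gives $\int Q=4\arctan(\sqrt c/2)$, and the third gives $\int(Q+\frac14Q^2)=2\sqrt c$. The momentum of the soliton is therefore
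\[
p(c):=\int U_c=4\sqrt c-8\arctan\frac{\sqrt c}{2}\,,\qquad p'(c)=\frac{2\sqrt c}{c+4}>0\,.
\]
The current is largest at the crest, where
\begin{equation}\label{eq:crest}
\frac{U_c(0)}{c}=2\,\frac{\sqrt{1+c/4}-1}{\sqrt{1+c/4}+1}\,.
\end{equation}
This ratio is increasing in $c$ and equals $1$ at $c=32$.

\begin{theorem}[Stability and return to balance]\label{thm:stable}
Let $0<c_0<32$ and $0<\alpha<\frac12\sqrt{c_0}$. There are $\eps_0,\beta,C>0$ with the following property. Suppose that $(m_0,v_0)\in X_\alpha$ and
\begin{equation}\label{eq:eps}
\|v_0-Q_{c_0}\|_{L^2}^2+\|v_0-Q_{c_0}\|_{H^1_\alpha}^2+\|m_0\|_{L^1}+\int(m_0+m_0^2)\,\omega\le\eps^2\le\eps_0^2\,.
\end{equation}
Then for every entropy solution with these data there are $c_\infty,y_\infty$, with $|c_\infty-c_0|+|y_\infty|\le C\eps$, such that $(\tilde m,\tilde v)(\xi,t)=(m,v)(\xi+c_\infty t+y_\infty,t)$ satisfies, for all $t\ge0$,
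\begin{align}
\|\tilde v-Q_{c_\infty}\|_{L^2}^2+\|\tilde m\|_{L^1}&\le C\eps^2\,,\label{eq:orbital}\\
\|\tilde v-Q_{c_\infty}\|_{H^1_\alpha}^2+\int(\tilde m+\tilde m^2)\,\omega&\le C\eps^2e^{-\beta t}\,.\label{eq:asymptotic}
\end{align}
\end{theorem}

In particular, $u$ stays within $C\eps$ of a translate of $U_{c_0}$ in $L^1$. On the expanding half-line $\xi>-\beta t/(4\alpha)$, the imbalance tends to zero in $L^1\cap L^2$ and $\tilde v$ tends to $Q_{c_\infty}$ in $H^1$, both exponentially.

\begin{theorem}[Instability]\label{thm:unstable}
Let $c_0\ge32$ and $0<\alpha<\frac12\sqrt{c_0}$. There is $\xi_0>0$ such that, for each nonzero $\varphi\ge0$ in $C_c^\infty(0,\xi_0)$, there are $\eps_0,\delta_*,C>0$ with the following property. If $0<\eps\le\eps_0$, every entropy solution with $v_0=Q_{c_0}$ and $m_0=\eps^2\varphi$ satisfies
\begin{equation}\label{eq:loss}
\|m(T)\|_{L^1}\ge\delta_*\,,\qquad \|v(T)\|_{L^2}\le\|Q_{c_0}\|_{L^2}-\delta_*
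\end{equation}
at some time $T$. One has $T\le C\log(1/\eps)$ if $c_0>32$, and $T\le C\eps^{-2}$ if $c_0=32$.
\end{theorem}

Thus the solution moves a fixed distance away from the Gardner manifold, and $v$ moves a fixed distance away from every translate of $Q_{c_0}$.

\begin{remark}
The mechanism is visible in the linearised equation $m_t+(U_c-c)m_\xi+2U_c'm=0$. For $c<32$, every fluid particle passes backwards through the soliton and takes its imbalance with it. For $c>32$, there is a stagnation point on the front face, where $U_c'<0$. Particles collect there and their imbalance is amplified. The condition $U_c(0)=c$ is the analogue of Stokes' criterion for the highest water wave. At $c=32$ the proof also uses the Burgers nonlinearity.
\end{remark}

\section{Distribution of Energy and Momentum}\label{sec:3}

Differential inequalities in time are understood in distributions, including the initial value. They may therefore be integrated from $0$ to almost every $t$. Appendix \ref{app:weak} justifies the calculations for entropy solutions. The letters $C$ and $\kappa$ denote large and small positive constants which may change from line to line.

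\subsection{Equations in a Moving Frame}

Let $c(t)$ and $y(t)$ be locally Lipschitz, with $c(t)$ in a fixed compact subset of $(4\alpha^2,\infty)$. Write
\[
\xi=x-y(t),\qquad v=Q+r,\qquad a=U+b,\qquad b=Qr+\tfrac12r^2,\qquad \rho=|\dot c|+|\dot y-c|,
\]
where $Q=Q_{c(t)}(\xi)$ and $U=U_{c(t)}(\xi)$. From now on $\omega=e^{2\alpha\xi}$. With $\Dt=\p_t-\dot y\p_\xi$, the equations become
\begin{equation}\label{eq:frame}
\Dt m=-\Phi_\xi-a_\xi m\,,\qquad \Dt r=-w_\xi+S\,,
\end{equation}
where
\[
w=r_{\xi\xi}+G,\qquad G=f(Q+r)-f(Q)+mv,\qquad S=(\dot y-c)Q'-\dot c\,\p_cQ .
\]
Lemmas \ref{lem:bounds} and \ref{lem:energy} also hold, with the same proofs, when $Q$, $c$ and $y$ are all zero. That case is used in Appendix \ref{app:exist}.

We measure the perturbation by
\[
\mu=\int m\,\omega,\qquad N_1=\|r\|_{H^1_\alpha}^2+\int m^2\omega,\qquad N_2=\|r\|^2_{H^2_\alpha}+\int(m^2+m^4)\,\omega,\qquad N_*=N_1^{1/4}N_2^{3/4},
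\]
so that $N_1\le N_*\le N_2$. The only unweighted information we use is a bound
\[
\|r\|_{L^2}^2+\|m\|_{L^1}\le\Lambda^2 .
\]
Implicit constants may depend on an upper bound for $\Lambda$. Finally, define
\[
\cK g(\xi)=\int_\xi^\infty e^{\xi-s}g(s)\,ds\,,\qquad\text{so that}\qquad \cK(g_\xi)=(\cK g)_\xi=\cK g-g\,.
\]

\begin{lemma}\label{lem:bounds}
Let $J_k=[k,k+1]$, $\omega_k=\omega(k)$ and $I_k=\int_{J_k}m$. Then
\begin{gather}
\int|r|^q\omega\lesssim\Lambda^{q-2}N_*\quad(2\le q\le8),\label{eq:b1}\\
\int m\,(|b|+|b_\xi|)\,\omega\lesssim\Big(\sum_k\omega_kI_k^2\Big)^{1/2}N_2^{1/2}\lesssim N_*\,,\label{eq:b2}\\
\int m^2\big(|b|+|b_\xi|+\cK(|a_\xi|m)\big)\,\omega\lesssim\Lambda N_*\,,\label{eq:b3}\\
\int m^3\omega+\|G\|_\alpha^2\lesssim N_*\,,\qquad \|b\|^2_{H^1_\alpha}\lesssim N_2\,.\label{eq:b4}
\end{gather}
\end{lemma}

\begin{proof}
Let $n_k=\|r\|_{L^2(J_k)}\le\Lambda$ and $h_k=\|r\|_{H^2(J_k)}$. On $J_k$, the Gagliardo--Nirenberg inequalities give $|r|\lesssim n_k^{3/4}h_k^{1/4}$ and $|r_\xi|\lesssim n_k^{1/4}h_k^{3/4}$. Since $n_k\le h_k$, we obtain $\int_{J_k}|r|^q\lesssim\Lambda^{q-2}n_k^{1/2}h_k^{3/2}$. H\"older's inequality in $k$ then gives \eqref{eq:b1}.

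The same bounds give $B_k:=\|b\|_{W^{1,\infty}(J_k)}\lesssim(1+\Lambda)h_k$, so $\sum\omega_kB_k^2\lesssim N_2$. This proves the bound on $b$ in \eqref{eq:b4}. It also proves \eqref{eq:b2}, because $I_k^2\le\int_{J_k}m^2$.

By the Cauchy--Schwarz inequality, $\int m^3\omega\le(N_1N_2)^{1/2}$ and
\[
\sum_k\omega_k\Big(\int_{J_k}m^2\Big)^2\le\sum_k\omega_kI_k\int_{J_k}m^3\lesssim\Lambda^2(N_1N_2)^{1/2}.
\]
On $J_k$ we have $\cK(|a_\xi|m)\lesssim\sum_{l\ge k}e^{k-l}(I_l+\Lambda^2B_l)$. As $\omega_k\le\omega_l$, Young's convolution inequality bounds this sequence by $CN_2^{1/2}$ in $\ell^2(\omega_k)$. Hence \eqref{eq:b3} follows by Cauchy--Schwarz in $k$. Lastly, $v^2=Q^2+2b$ gives $G^2\lesssim r^2+r^6+m^2(1+|b|)$, which completes \eqref{eq:b4}.
\end{proof}

\subsection{Energy of the Wave and Spreading of the Bore}

The forcing $(mv)_\xi$ is singular at a bore, so $\|r_\xi\|_\alpha$ cannot be estimated on its own. The singular contribution cancels if the coupling term $mb$ is kept in the energy. Define
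\[
W=F(Q+r)-F(Q)-f(Q)r+mb\,,\qquad M=\cK m\,,
\]
\[
\cH=\int\big(\tfrac12r_\xi^2-W+\tfrac12m^2+C_0r^2\big)\,\omega\,,\qquad \cZ=\int\tfrac12m^2M\,\omega\,.
\]
We have $|W|\le\frac14m^2+C(r^2+r^4)$ and $\int r^4\omega\le\Lambda^2\sup(r^2\omega)\lesssim\|r\|_\alpha\|r\|_{H^1_\alpha}$. We can therefore fix $C_0$ so large that $\cH\simeq N_1$. Since $0\le M\le\Lambda^2$, we also have $0\le\cZ\le\Lambda^2N_1$.

\begin{lemma}\label{lem:energy}
Every entropy solution satisfies
\begin{align}
\dot\cH+2\alpha\|r_{\xi\xi}\|_\alpha^2&\le CN_*+C\rho\,(N_1+N_2^{1/2})\,,\label{eq:H}\\
\dot\cZ+\frac14\int m^4\omega&\le C\Lambda\,(N_*+\rho N_1)\,.\label{eq:Z}
\end{align}
\end{lemma}

\begin{proof}
For any density $g$ we have $\frac{d}{dt}\int g\omega=\int(\Dt g-2\alpha\dot yg)\,\omega$. The partial derivatives of $W$ are
\[
W_r=G,\qquad W_m=b,\qquad W_Q=f(Q+r)-f(Q)-f'(Q)r+mr .
\]
In the derivative of $\int(\frac12r_\xi^2-W)\omega$, the terms containing $\Dt r$ add up to $\int(w+2\alpha r_\xi)(w_\xi-S)\omega$. Integration by parts gives
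\begin{equation}\label{eq:identity}
\begin{aligned}
\frac{d}{dt}\int(\tfrac12r_\xi^2-W)\,\omega={}&-3\alpha\|w\|_\alpha^2+2\alpha\int(G-2\alpha r_\xi)\,w\,\omega-\int(w+2\alpha r_\xi)\,S\,\omega\\
&-2\alpha\dot y\int(\tfrac12r_\xi^2-W)\,\omega-\int W_Q\,(\Dt Q)\,\omega\\
&+\int\big[m(U'b-Ub_\xi)-\tfrac32m^2b_\xi-2\alpha\Phi b\big]\,\omega\,.
\end{aligned}
\end{equation}
By \eqref{eq:b4}, the first line is at most $-2\alpha\|r_{\xi\xi}\|_\alpha^2+CN_*+C\rho N_2^{1/2}$. The second is $O((1+\rho)N_1)$. The third is $O(N_*)$ by Lemma \ref{lem:bounds}, since $\Phi b=\frac32m^2b+mUb+mb^2$ and $mb^2\lesssim m^2+r^4+r^8$. The other parts of $\cH$ satisfy
\begin{align*}
\frac{d}{dt}\int\tfrac12m^2\omega&\le\int\big(2\alpha\Psi-\tfrac32a_\xi m^2-\alpha\dot ym^2\big)\,\omega\lesssim N_*+\rho N_1\,,\\
\frac{d}{dt}\int\tfrac12r^2\omega&=\int\big((r_\xi+2\alpha r)w+rS-\alpha\dot yr^2\big)\,\omega\lesssim N_*+\rho\,(N_1+N_2^{1/2})\,.
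\end{align*}
This proves \eqref{eq:H}.

Next, $M_\xi=M-m$ and $\Dt M=\Phi-\cK\Phi-\cK(a_\xi m)$. Test \eqref{eq:entropy} with $M\omega\ge0$ and use the identity $\frac12m^2\Phi-m\Psi=-\frac14m^4$. The result is
\[
\dot\cZ+\frac14\int m^4\omega\le-\int\tfrac12m^2\,\cK(\Phi+a_\xi m)\,\omega+\int\big((1+2\alpha)\Psi-\tfrac32a_\xi m^2-\alpha\dot ym^2\big)M\,\omega\,.
\]
Since $\Phi\ge0$ and $M\le\Lambda^2$, Lemma \ref{lem:bounds} gives \eqref{eq:Z}.
\end{proof}

\subsection{Transport of Momentum through the Soliton}

Fix $c_0>4\alpha^2$ and write $U_0=U_{c_0}$. Under the linearised flow, $\frac{d}{dt}\int m\psi=\int m\Theta$ for any weight $\psi(\xi)$, where
\[
\Theta=(U_0-c_0)\psi'-U_0'\psi\,.
\]
The next lemma gives a weight which makes $\Theta$ nonpositive at every speed. The critical speed enters through the sign of that weight. Put $\sigma=1$ if $c_0\ne32$, and $\sigma(\xi)=\min(\xi^2,1)$ if $c_0=32$.

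\begin{lemma}\label{lem:psi}
Let
\begin{equation}\label{eq:psi}
\psi=(c_0-U_0)\,\omega+\theta U_0'\,,
\end{equation}
with $\theta=0$ if $c_0<32$, and $\theta>0$ sufficiently small if $c_0\ge32$. Then $|\psi|+|\psi'|\lesssim\omega$, and there are $K,\kappa>0$ such that, for all $\xi\in\R$ and $m\ge0$,
\begin{equation}\label{eq:pointwise}
m\Theta+\tfrac32m^2\psi'-\tfrac14Km^4\omega\le-\kappa\,(\sigma m+m^2+m^4)\,\omega\,.
\end{equation}
If $c_0<32$, then $\psi\ge\kappa\omega$ everywhere. If $c_0\ge32$, then $\psi\ge\kappa\omega$ outside a compact set, and $\psi<0$ on some interval $(0,\xi_0)$.
\end{lemma}

\begin{proof}
The function $U_0$ and its derivatives are $O(e^{-2\sqrt{c_0}|\xi|})$. Together with \eqref{eq:crest}, this gives the bounds on $|\psi|+|\psi'|$ and the lower bounds on $\psi$. A direct calculation gives
\[
\Theta=-2\alpha(c_0-U_0)^2\omega+\theta\,\Theta_1\,,\qquad \Theta_1=(U_0-c_0)U_0''-U_0'^2\,.
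\]

If $c_0<32$, then $c_0-U_0$ has a positive lower bound.

If $c_0>32$, then $c_0-U_0$ has exactly two zeros. Both are simple, so $\Theta_1<0$ near them. Also $\psi(0)<0$.

If $c_0=32$, then $Q(0)=8$ and $Q''(0)=-192$. Thus $U_0=c_0-d\xi^2+O(\xi^4)$ with $d>0$, and
\[
\Theta_1=-2d^2\xi^2+O(\xi^4)\,,\qquad \psi(0)=0\,,\qquad \psi'(0)=-2\theta d<0\,.
\]

In the last two cases $\psi<0$ on an interval $(0,\xi_0)$. Outside a fixed neighbourhood of the zeros of $c_0-U_0$, the first term of $\Theta$ dominates when $\theta$ is small. Hence $\Theta\le-\kappa\sigma\omega$ in all three cases.

When $c_0=32$, inequality \eqref{eq:pointwise} holds near $\xi=0$ because $\psi'<0$ there. In all remaining situations $\sigma$ is bounded below. There we use $m^2\le\eta m+\eta^{-2}m^4$ with $\eta$ small, and then take $K$ large.
\end{proof}

\section{Interaction of a Compound Soliton with a Small Imbalance}\label{sec:4}

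Throughout this section $c_0>4\alpha^2$ is fixed and the left side of \eqref{eq:eps} is $O(\eps^2)$.

\subsection{Modulation of Speed and Position}

The linearised Gardner operator is $A_c=\p_\xi(-\p_\xi^2+c-f'(Q_c))$, acting on $L^2_\alpha$ with domain $H^3_\alpha$. Let $\zeta_1=Q_c$ and $\zeta_2=\int_{-\infty}^\xi\p_cQ_c$, which belong to every dual space $H^k_{-\alpha}$. Differentiating \eqref{eq:Qode} gives
\[
A_cQ'=0,\qquad A_c\p_cQ=-Q',\qquad A_c^*\zeta_1=0,\qquad A_c^*\zeta_2=\zeta_1 .
\]
Moreover,
\begin{equation}\label{eq:gram}
\langle Q',\zeta_1\rangle=0\,,\qquad \langle\p_cQ,\zeta_1\rangle=-\langle Q',\zeta_2\rangle=p'(c)>0\,.
\end{equation}
At $c=c_0$, write $A=A_{c_0}$ and let $\Pi$ be the projection onto $\{z:\langle z,\zeta_1\rangle=\langle z,\zeta_2\rangle=0\}$ along $\operatorname{span}\{Q',\p_cQ\}$. It commutes with $A$. Appendix \ref{app:linear} proves the following Gardner version of the linear estimate of \citet{PW1994}.

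\begin{lemma}\label{lem:linear}
There are $C,\kappa>0$ such that $\|e^{tA}\Pi z\|_\alpha\le Ce^{-\kappa t}\|z\|_\alpha$ for all $t\ge0$.
\end{lemma}

For an entropy solution, $v\in L^2_tH^2_\alpha$ and $v_t\in L^2_tH^{-1}_\alpha$ locally in time, so $v$ is continuous in $L^2_\alpha$. By \eqref{eq:gram} and the implicit function theorem, there are absolutely continuous functions $c(t),y(t)$ such that
\begin{equation}\label{eq:orth}
\langle r,\zeta_1\rangle=\langle r,\zeta_2\rangle=0\qquad\text{at }c=c(t)\,.
\end{equation}
They exist for as long as $\|r\|_\alpha$ and $|c-c_0|$ remain small, and $|c(0)-c_0|+|y(0)|\lesssim\eps$. The equation for $r$ can be written as
\begin{equation}\label{eq:r}
r_t=A_cr+(\dot y-c)r_\xi+S-\Gamma_\xi\,,\qquad \Gamma=(3+\tfrac32Q)r^2+\tfrac12r^3+mv\,.
\end{equation}
Differentiating \eqref{eq:orth} gives, for $j=1,2$,
\begin{equation}\label{eq:mod}
(\dot y-c)\langle Q',\zeta_j\rangle-\dot c\,\langle\p_cQ,\zeta_j\rangle+\langle\Gamma,\zeta_j'\rangle=O(\rho\|r\|_\alpha)\,.
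\end{equation}
Since $2\alpha<\sqrt c$, we have $|\zeta_j'|\lesssim\omega$. It follows that
\begin{equation}\label{eq:rho}
\rho\lesssim N_1+\mu\,.
\end{equation}
In particular $c$ and $y$ are locally Lipschitz. The quantities $\|r\|_\alpha$ and $\mu$ are continuous in time, the latter by \eqref{eq:frame}.

Let $\delta$ be a small constant, to be fixed before $\eps\ll\delta$. Let $[0,T_*)$ be the maximal interval on which the decomposition exists and
\begin{equation}\label{eq:boot}
\|r\|_\alpha^2+\mu+|c(t)-c(0)|<\delta^2\,.
\end{equation}
By \eqref{eq:orth}, $P=p(c)+\frac12\|r\|_{L^2}^2+\|m\|_{L^1}$. Hence $P(t)\le P(0)$ gives
\begin{equation}\label{eq:mass}
\|r\|_{L^2}^2+\|m\|_{L^1}\lesssim\eps^2+|c(t)-c(0)|\,.
\end{equation}
We may therefore take $\Lambda=C\delta$ on $[0,T_*)$. Implicit constants below are independent of $\delta$ and $\eps$.

\subsection{A Decreasing Functional}

Define the dissipation rates
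\[
D_m=\int(\sigma m+m^2+m^4)\,\omega\,,\qquad D=\|r\|_{H^2_\alpha}^2+D_m\ \ge N_2\,.
\]
Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and on the compact set in Lemma \ref{lem:psi}.

\begin{proposition}\label{prop:F}
There is a functional $\cF$ such that, on $[0,T_*)$,
\begin{gather}
\cF-\int m\psi\simeq N_1\,,\label{eq:Fsize}\\
\dot\cF\le-\kappa D+C|c-c_0|\,\mu\,.\label{eq:Fdecay}
\end{gather}
\end{proposition}

\begin{proof}
We write $o(D)$ for any term bounded by $C\delta^{1/3}D$.

\smallskip\noindent\textbf{Error terms.} For $0<s\le1$, splitting the integral at $|\xi|=s$ gives $\mu\lesssim(sD)^{1/2}+s^{-2}D$. Multiply by $\mu\le\delta^2$ and choose $s=\delta^{2/3}$. This yields
\begin{equation}\label{eq:mu2}
\mu^2\lesssim\delta^{2/3}D\,.
\end{equation}
Interpolation gives $N_1^2\lesssim\|r\|_\alpha^2\|r\|_{H^2_\alpha}^2+\mu\int m^3\omega\lesssim\delta^2D$. Since $\sigma=1$ outside $[-1,1]$, we also have $\sum\omega_kI_k^2\lesssim\Lambda^2D+\mu^2$. Together with \eqref{eq:rho} and \eqref{eq:b2}, these bounds imply
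\begin{equation}\label{eq:errors}
\rho^2+\rho\,(\mu+N_1+N_2^{1/2})+\int m\,(|b|+|b_\xi|)\,\omega=o(D)\,.
\end{equation}

\smallskip\noindent\textbf{The current.} By \eqref{eq:frame} and \eqref{eq:errors},
\[
\frac{d}{dt}\int m\psi=\int\big[(\Phi-\dot ym)\psi'-a_\xi m\psi\big]=\int\big(m\Theta+\tfrac32m^2\psi'\big)+O(|c-c_0|\mu)+o(D)\,.
\]
Adding $K$ times \eqref{eq:Z} and applying \eqref{eq:pointwise}, we obtain
\begin{equation}\label{eq:L1}
\frac{d}{dt}\Big(\int m\psi+K\cZ\Big)\le-\kappa D_m+C|c-c_0|\mu+o(D)\,.
\end{equation}

\smallskip\noindent\textbf{Low frequencies of the wave.} By Lemma \ref{lem:linear}, the resolvent $R=(1-A)^{-1}$ exists. The operator $1-A^*:H^3_{-\alpha}\to L^2_{-\alpha}$ is then an isomorphism. By duality, $R$ extends to an isomorphism $H^{-3}_\alpha\to L^2_\alpha$. Put
\[
z=\Pi Rr\,,\qquad \cL=\int_0^\infty\|e^{sA}z\|_\alpha^2\,ds\ \lesssim\ \|r\|_\alpha^2\,,\qquad g=r_t-Ar\,.
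\]
Lemma \ref{lem:bounds} gives $\|\Gamma\|_\alpha^2\lesssim\int m^2\omega+\delta N_2$. Thus \eqref{eq:r} gives
\[
\|g\|_{H^{-1}_\alpha}^2\lesssim\delta^2\|r\|_\alpha^2+\rho^2+\|\Gamma\|_\alpha^2\lesssim D_m+o(D)\,.
\]
Now $z_t=Az+\Pi Rg$, and the derivative of $\cL$ in the direction $Az$ is $-\|z\|_\alpha^2$. Hence $\dot\cL\le-\|z\|_\alpha^2+C\|z\|_\alpha\|g\|_{H^{-1}_\alpha}$. By \eqref{eq:orth}, $\|(1-\Pi)r\|_\alpha\lesssim|c-c_0|\|r\|_\alpha$, so $\|r\|_{H^{-3}_\alpha}\lesssim\|z\|_\alpha+\delta\|r\|_\alpha$. Therefore
\begin{equation}\label{eq:L2}
\dot\cL\le-\kappa\|r\|_{H^{-3}_\alpha}^2+CD_m+o(D)\,.
\end{equation}

\smallskip\noindent\textbf{High frequencies of the wave.} In \eqref{eq:H}, use $N_*\le\eta N_2+C_\eta N_1$ with $\eta$ small. Then interpolate $H^1_\alpha$ between $H^{-3}_\alpha$ and $H^2_\alpha$. With \eqref{eq:errors}, this gives
\begin{equation}\label{eq:L3}
\dot\cH\le-\kappa\|r\|_{H^2_\alpha}^2+C\|r\|_{H^{-3}_\alpha}^2+CD_m+o(D)\,.
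\end{equation}

\smallskip\noindent\textbf{The combination.} Set
\[
\cF=\int m\psi+K\cZ+\theta_1\cL+\theta_2\cH\,.
\]
Choose $\theta_1>0$ small, then $0<\theta_2\ll\theta_1$, and then $\delta$ small. Inequalities \eqref{eq:L1}--\eqref{eq:L3} add up to \eqref{eq:Fdecay}. Relation \eqref{eq:Fsize} follows from $\cH\simeq N_1$ and $0\le\cZ,\cL\lesssim N_1$.
\end{proof}

\begin{remark}\label{rem:exit}
Suppose that $T_*<\infty$ and $\int_0^{T_*}D\,dt<\infty$. Since $\rho^2\lesssim D$, both $c$ and $y$ have limits at $T_*$, and the decomposition extends beyond that time. The two sides of \eqref{eq:boot} must then be equal at $T_*$.
\end{remark}

\subsection{Return to Balance below the Critical Speed}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For $c_0<32$ we have $\psi\simeq\omega$ and $\sigma=1$. Hence $\cF\simeq N_1+\mu\le D$. The last term in \eqref{eq:Fdecay} is $O(\delta D)$, so $\dot\cF\le-\kappa D\le-\beta\cF$ for some $\beta>0$. Since $\cF(0)\lesssim\eps^2$, we obtain $\int_0^{T_*}D\,dt\lesssim\eps^2$ and
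\begin{equation}\label{eq:decay}
\rho+N_1+\mu\lesssim\eps^2e^{-\beta t}\qquad\text{for almost every }t<T_*\,.
\end{equation}
Thus $|c(t)-c(0)|\lesssim\eps^2$, and the left side of \eqref{eq:boot} is $O(\eps^2)$. Remark \ref{rem:exit} shows that $T_*=\infty$ when $\eps\ll\delta$.

Integrating the bound on $\rho$ gives constants $c_\infty,y_\infty$ with
\[
|c(t)-c_\infty|+|y(t)-c_\infty t-y_\infty|\lesssim\eps^2e^{-\beta t}\,.
\]
Estimates \eqref{eq:orbital} and \eqref{eq:asymptotic} now follow from \eqref{eq:mass} and \eqref{eq:decay}. They extend to every $t$ by weak lower semicontinuity.
\end{proof}

\subsection{Loss of Balance at and above the Critical Speed}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Take $\xi_0$ from Lemma \ref{lem:psi}, and let constants depend on $\varphi$. Here $c(0)=c_0$, $y(0)=0$ and $r(0)=0$. Since $\psi<0$ on the support of $\varphi$,
\begin{equation}\label{eq:F0}
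\cF(0)=\eps^2\int\varphi\psi+O(\eps^4)\le-\kappa\eps^2\,.
\end{equation}
Define $E(t)=\eps^2+\int_0^tD\,ds$.

\smallskip\noindent\textbf{Change of speed.} At $c_0=32$, the last term of \eqref{eq:Fdecay} cannot be absorbed directly. We must show that the soliton does not slow down soon enough to stop the instability. Equation \eqref{eq:mod} with $j=1$ gives
\[
\frac{d}{dt}\,p(c)=\langle\Gamma,Q'\rangle+O(\rho\|r\|_\alpha)=\int mU'+O(D)\,.
\]
Since $\sigma=1$ on the supports of $\chi'$ and $1-\chi$, equations \eqref{eq:frame} and \eqref{eq:errors} give
\[
\frac{d}{dt}\int m\chi=\int\big[(\Phi-\dot ym)\chi'-a_\xi m\chi\big]=-\int mU'+O(D)\,.
\]
Add these two relations and integrate in time. As $p'>0$ and $\chi\lesssim\omega$, we find
\begin{equation}\label{eq:speed}
|c-c_0|\lesssim\mu+E\,.
\end{equation}

\smallskip\noindent\textbf{Growth of the imbalance.} By \eqref{eq:speed} and \eqref{eq:mu2}, inequality \eqref{eq:Fdecay} becomes $\dot\cF\le-\kappa D+CE\mu$. Lemma \ref{lem:psi} and \eqref{eq:Fsize} give $\cF\ge\kappa(N_1+\mu)-C\int m\chi$. Integrating in time and using \eqref{eq:F0}, we obtain
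\begin{equation}\label{eq:E}
E+\|r\|_\alpha^2+\mu\le C_1\int m\chi+C_1\int_0^tE\mu\,ds\,.
\end{equation}
This holds for all $t<T_*$, because every term is continuous.

Choose $C_2$ with $C_1\chi\le C_2\omega$. Then $0<E\le C_2\mu$ at $t=0$. As long as $E\le3C_2\mu$, estimate \eqref{eq:mu2} bounds the last term of \eqref{eq:E} by $C\delta^{2/3}E\le\frac12E$, for small $\delta$. Inequality \eqref{eq:E} then gives the better bound $E\le2C_2\mu$. By continuity this bound holds on all of $[0,T_*)$. Using \eqref{eq:E} and \eqref{eq:speed} once more, we have
\begin{equation}\label{eq:cone}
E\lesssim\mu<\delta^2\,,\qquad \|r\|_\alpha^2+\mu+|c-c_0|\lesssim\int m\chi\,.
\end{equation}

If $c_0>32$, then $\dot E=D\ge\mu\gtrsim E$. If $c_0=32$, then $\dot E\gtrsim\mu^2\gtrsim E^2$ by \eqref{eq:mu2}. Since $E(0)=\eps^2$ and $E$ is bounded, $T_*\lesssim\log(1/\eps)$ in the first case and $T_*\lesssim\eps^{-2}$ in the second.

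\smallskip\noindent\textbf{Transfer of momentum.} By Remark \ref{rem:exit} and \eqref{eq:cone}, we have $\|m\|_{L^1}\ge\int m\chi\ge\kappa\delta^2$ at $T=T_*$. The momentum inequality then gives
\[
\tfrac12\|v(T)\|_{L^2}^2\le\tfrac12\|Q_{c_0}\|_{L^2}^2+\eps^2\|\varphi\|_{L^1}-\kappa\delta^2\,.
\]
Since $\delta$ is independent of $\eps$, this proves \eqref{eq:loss}.
\end{proof}

\section{Summary, Conclusion and Open Problems}

We have determined which compound solitons of the Burgers--swept KdV system survive a small excess of current momentum. The threshold is $c=32$ for every $\gamma>0$, and the critical soliton is itself unstable.

In Section \ref{sec:3}, we derived weighted balance laws which remain valid across bores. In Section \ref{sec:4}, we combined them into one functional, whose sign is governed by that of $c-U_c$. Below the threshold the soliton outruns the imbalance. This proves, near a soliton and for $m\ge0$, the approach to Gardner dynamics observed numerically by \citet{HHSW2025}. At and above the threshold the soliton traps the imbalance and feeds it. By Lemma \ref{lem:linear}, the Gardner soliton is linearly stable at every speed, so the instability comes entirely from the coupling to the current.

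Three problems remain open. The first is the case in which $m$ takes negative values, as it does for a wave released into a fluid at rest. The momentum $P$ then ceases to bound $\|m\|_{L^1}$ and $\|v\|_{L^2}$ separately, and \eqref{eq:mass} is lost. The second is the uniqueness of entropy solutions. The third is the eventual fate of a soliton with $c\ge32$. Theorem \ref{thm:unstable} shows that it loses momentum, and one may ask whether it always settles at a speed below $32$.

\appendix

\section{Decay for the Linearised Gardner Equation}\label{app:linear}

We prove Lemma \ref{lem:linear}. Write $c=c_0$, $V=f'(Q)=6Q+\frac32Q^2$ and $A=A_\infty-\p_\xi V$, where $A_\infty=-\p_\xi^3+c\p_\xi$.

\paragraph{Reduction to eigenvalues.} After conjugation by $e^{\alpha\xi}$, the operator $A_\infty$ has Fourier symbol $cs-s^3$ with $s=ik-\alpha$, and
\begin{equation}\label{eq:symbol}
\operatorname{Re}(cs-s^3)=-\alpha(c-\alpha^2)-3\alpha k^2<0\,.
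\end{equation}
Thus $e^{tA_\infty}$ decays exponentially on $L^2_\alpha$, and $\|e^{tA_\infty}\p_\xi\|\lesssim t^{-1/2}$. The operator $A$ generates a semigroup, given by
\[
e^{tA}=e^{tA_\infty}-\int_0^te^{(t-\tau)A_\infty}\p_\xi Ve^{\tau A}\,d\tau\,.
\]
For $t>0$, the operator $e^{tA_\infty}\p_\xi V$ is compact, since both the Fourier multiplier and $V$ vanish at infinity. Hence the integral is compact, and $e^{tA}$ is quasi-compact on the range of $\Pi$. A quasi-compact semigroup whose generator has no eigenvalue in $\operatorname{Re}\lambda\ge0$ decays exponentially \citep[Theorem V.3.7]{EN2000}. It remains to exclude such eigenvalues.

\paragraph{An explicit solution.} Let $\ell=Q'/Q$, $g=c-2Q$ and $q=s^2+2s\ell+g$. This extends the known formula for the KdV soliton. We claim that $z_s=(e^{s\xi}q)'$ solves $Az=\lambda z$ with $\lambda=cs-s^3$. It suffices to check that
\[
q'''+3sq''+(3s^2+V-c)q'+sVq=0\,.
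\]
The coefficients of $s^3$, $s^2$ and $s^0$ are
\[
6\ell'+V,\qquad 6\ell''+3g'+2V\ell,\qquad g'''+(V-c)g',
\]
and they vanish directly by \eqref{eq:Qode}. The coefficient of $s$ is the sum of
\begin{align*}
2\ell'''&=-2cQ+(6-2c)Q^2+6Q^3+\tfrac34Q^4\,,& 3g''&=-6cQ+18Q^2+3Q^3\,,\\
2(V-c)\ell'&=2cQ+(\tfrac c2-12)Q^2-6Q^3-\tfrac34Q^4\,,& Vg&=6cQ+(\tfrac{3c}2-12)Q^2-3Q^3\,,
\end{align*}
which is also zero. Since $\ell\to\mp\sqrt c$ as $\xi\to\pm\infty$,
\begin{equation}\label{eq:jost}
e^{-s\xi}z_s\to s\,(s\mp\sqrt c)^2\qquad\text{as }\xi\to\pm\infty\,.
\end{equation}

\paragraph{Absence of eigenvalues.} Let $\operatorname{Re}\lambda\ge0$. By \eqref{eq:symbol}, no root of $cs-s^3=\lambda$ has real part $-\alpha$. By continuation from $\lambda=0$, exactly one root $s$ has $\operatorname{Re}s<-\alpha$. Exponential dichotomies on a half-line persist under perturbations which vanish at infinity \citep{Coppel1978}. The solutions of $Az=\lambda z$ which lie in $H^3_\alpha$ near $+\infty$ therefore form a one-dimensional space. By \eqref{eq:jost}, it is spanned by $z_s$.

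The function $e^{s\xi}$ is not in $L^2_\alpha$ near $-\infty$. So \eqref{eq:jost} allows an eigenfunction only if $s=-\sqrt c$. Then $\lambda=0$ and the eigenfunction is a multiple of $Q'$, which is not in the range of $\Pi$. \qed

\section{Construction of Entropy Solutions}\label{app:exist}

We prove Theorem \ref{thm:exist}. Approximate the data, in the norms defining $X_\alpha$, by smooth compactly supported data with $m_0^\nu\ge0$. Consider
\begin{equation}\label{eq:visc}
m_t+\Phi_x+a_xm=\nu m_{xx}\,,\qquad v_t+\big(v_{xx}+f(v)+mv\big)_x=\nu v_{xx}\,.
\end{equation}
Here $\|\cdot\|$ denotes the unweighted $L^2$ norm.

\paragraph{Viscous solutions.} The nonlinear terms are Lipschitz on bounded sets from $H^1\times H^1$ to $L^2\times L^2$. The linear semigroups map $L^2$ to $H^1$ with norm $O(t^{-1/2})$ for small $t$. The contraction principle gives a solution, which continues while its $H^1$ norm is bounded and is smooth by parabolic regularity.

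Each equation can then be read as a homogeneous linear equation with smooth bounded coefficients. The maximum principle shows that $m\ge0$ and that $m$ decays faster than any exponential. Duhamel's formula in $H^k\cap H^k_\alpha$, with the smoothing supplied by $\nu$, shows that $m$ and $v$ remain in every $H^k_\alpha$.

The identity $\dot P=-\nu\|v_x\|^2$ bounds $\|m\|_{L^1}$, $\|v\|$ and $\nu\int\|v_x\|^2dt$. Using $\|g\|_{L^\infty}^2\le\|g\|\|g_x\|$, we find
\begin{align*}
\frac{d}{dt}\|m\|^2+2\nu\|m_x\|^2&=-3\int vv_xm^2\le\nu\|m_x\|^2+C_\nu\|v_x\|^2\|m\|^2\,,\\
\frac{d}{dt}\|v_x\|^2&\le C_\nu\big(1+\|v_x\|^2+\|m\|_{H^1}^2\big)\|v\|_{H^1}^2\,,\\
\frac{d}{dt}\|m_x\|^2&\le C_\nu\big(\|m\|_{H^1}^2+\|v\|_{H^1}^4\big)\|m\|_{H^1}^2\,.
\end{align*}
Applying Gronwall's inequality to these in turn shows that the solution is global.

\paragraph{Uniform bounds.} Repeat the proof of Lemma \ref{lem:energy} with $Q=0$, $y=0$, $r=v$ and $b=a$. The constant $\Lambda$ is independent of $\nu$. Viscosity adds the following terms.
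\begin{itemize}
\item In \eqref{eq:identity}, it adds $-\nu\int(w+2\alpha v_x)v_{xx}\omega+\nu\int(a_x+2\alpha a)m_x\omega$. By \eqref{eq:b4}, this is at most $\frac\nu2\|m_x\|_\alpha^2+C\nu N_2$.
\item In the rest of $\dot\cH$, it adds at most $-\nu\|m_x\|_\alpha^2+C\nu N_2$.
\item In $\dot\cZ$, it adds $-\nu\int m_x^2M\omega+\frac\nu2\int m^2\big((M\omega)_{xx}+M_{xx}\omega\big)$. Substitute $M_{xx}=M-m-m_x$ and integrate $m^2m_x$ by parts. The result is at most $C\nu N_2$.
\end{itemize}
For small $\nu$, the inequality $N_*\le\eta N_2+C_\eta N_1$ now gives
\[
\frac{d}{dt}(\cH+\cZ)+\kappa N_2+\frac\nu2\|m_x\|_\alpha^2\le C(\cH+\cZ)\,.
\]
Also $\dot\mu\lesssim\mu+N_2$. Hence the bounds in part 1 of Definition \ref{def} hold uniformly in $\nu$, as does a bound on $\nu\int_0^T\|m_x\|_\alpha^2dt$.

\paragraph{Compactness.} The derivatives $v_t^\nu$ and $m_t^\nu$ are bounded in $L^2_tH^{-1}_{\rm loc}$. By the Aubin--Lions lemma, a subsequence of $v^\nu$ converges locally uniformly and in $L^2_tH^1_{\rm loc}$. We may also assume that $m^\nu(t)$ converges in distributions, locally uniformly in $t$.

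The field $(m^\nu,\Phi^\nu)$ is bounded in $L^2_{\rm loc}$. Its space-time divergence $\nu m_{xx}-a_xm$ is precompact in $H^{-1}_{\rm loc}$, since $\nu m_x\to0$ in $L^2_{\rm loc}$ and $a_xm$ is bounded in $L^{4/3}_{\rm loc}$. For a function $\eta(m)$ with $\eta'\in C_c^\infty$, and with $q'(m)=3m\eta'(m)$, we have
\[
\eta(m)_t+\big(q(m)+a\eta(m)\big)_x=\nu(\eta'm_x)_x-\nu\eta''m_x^2+a_x(\eta-2m\eta')\,.
\]
The left side is bounded in $W^{-1,\infty}_{\rm loc}$. The right side is a sequence tending to zero in $H^{-1}_{\rm loc}$ plus one bounded in $L^1_{\rm loc}$. By the lemma of \citet{Murat1981}, a sequence with both properties is precompact in $H^{-1}_{\rm loc}$.

The div--curl lemma \citep{Tartar1979} states that the determinant of two planar fields, bounded in $L^2_{\rm loc}$ and with divergences precompact in $H^{-1}_{\rm loc}$, passes to the weak limit. Let an overbar denote the average with respect to the Young measure of $m^\nu$. The terms containing $a$ cancel, and we obtain
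\[
\overline{mq}-\tfrac32\overline{m^2\eta}=\overline m\,\overline q-\tfrac32\overline{m^2}\,\overline\eta\,.
\]
The Young measure has a finite fourth moment almost everywhere. By truncation and dominated convergence we may therefore take $\eta=\frac12m^2$ and $q=m^3$. This gives
\[
\overline{m^4}-4\,\overline m\,\overline{m^3}+3\big(\overline{m^2}\big)^2=0\,.
\]
The left side is half the mean of $(m-m')^4$ over two independent samples. The Young measure is thus a point mass, and $m^\nu$ converges strongly in $L^j_{\rm loc}$ for $j<4$.

We can now pass to the limit in \eqref{eq:visc}. We can also do so in its entropy identity, whose right side is $\nu(\frac12m^2)_{xx}-\nu m_x^2$. In the term $a_xm^2$, the first factor converges strongly and the second weakly in $L^2_{\rm loc}$. Parts 1 and 3 of Definition \ref{def} follow by lower semicontinuity. \qed

\section{Validity of the Balance Laws across Bores}\label{app:weak}

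Since $y$ is locally Lipschitz, the equations and the entropy inequality hold in distributions in the moving frame. Each calculation is first made with compactly supported weights $\omega_n\ge0$. These tend to $\omega$ together with their derivatives, and are bounded with their derivatives by $C\omega$. Lemma \ref{lem:bounds} and dominated convergence then remove the cut-off. The weight $\psi$ is treated in the same way. The identities for $\|r\|_\alpha^2$ and $\cL$ are valid because $r\in L^2_tH^2_\alpha$ and $r_t\in L^2_tH^{-1}_\alpha$. Two calculations need more care.

\paragraph{The functional $\cZ$.} The function $M$ is bounded, continuous and nonnegative, with $M_\xi\in L^4_{\rm loc}$ and $M_t\in L^2_{\rm loc}$. In \eqref{eq:entropy}, the density lies in $L^2_{\rm loc}$, the flux in $L^{4/3}_{\rm loc}$ and the source in $L^1_{\rm loc}$. We may therefore test with nonnegative mollifications of $M\omega_n$ and pass to the limit.

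\paragraph{The energy identity.} Mollify \eqref{eq:frame} in $\xi$ at scale $\tau$, and denote mollification by a superscript. Let $\widehat G$ be $G$ evaluated at $(r^\tau,m^\tau)$. The calculation of \eqref{eq:identity} applies to $(r^\tau,m^\tau)$ and produces one additional term,
\[
\int(\widehat G-G^\tau)(w^\tau_\xi-S^\tau)\,\omega_n\,.
\]
All other terms converge, because $v$ is locally bounded, $w,\Phi\in L^2_{\rm loc}$ and $m,v_\xi\in L^4_{\rm loc}$. The inclusion for $v_\xi$ follows from $v\in L^\infty_tH^1_{\rm loc}\cap L^2_tH^2_{\rm loc}$.

After one integration by parts, it suffices to show that $\widehat G-G^\tau\to0$ in $L^2_tH^1_{\rm loc}$. This is immediate for the part which is polynomial in $r$. The remaining part is
\[
\big[m^\tau v-(mv)^\tau\big]+m^\tau(r^\tau-r)\,.
\]
The commutator lemma \citep[Lemma II.1]{DL1989} states that the $\xi$-derivative of the bracket tends to zero in $L^2_{\rm loc}$ when $m$ and $v_\xi$ lie in $L^4_{\rm loc}$. The derivative of the second term is
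\[
(\tau m^\tau_\xi)\,\frac{r^\tau-r}{\tau}+m^\tau(r^\tau_\xi-r_\xi)\,.
\]
In each product, one factor tends to zero in $L^4_{\rm loc}$ and the other is bounded there. The additional term therefore vanishes in the limit, and \eqref{eq:identity} holds for every entropy solution.

\end{document}
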